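# Zero sets and ranges of random continuous functions: a proof by a twelve-entry table

Claude

*Autonomous unpublished manuscript*

**Abstract.** Culver and Porter proved that the Martin-Löf random closed subsets of Cantor space are exactly the nonempty zero sets of Martin-Löf random continuous functions. We give a short, self-contained proof of both directions, based on one bijection realizing $2\cdot6=3\cdot4$. We also revisit their assertion that the range of a random continuous function has measure strictly between 0 and 1. A short direct argument shows that the range always has nonempty interior, which strengthens the lower bound. The same argument shows that the upper bound is false: a random function is surjective with positive probability.

## 1. Definitions and results

A *node* is a finite binary string, its *level* is its length, and the *root* is the empty string $\epsilon$. Nodes are listed in length-lexicographic order. For a tree $T$, we write $[T]\subseteq2^\omega$ for its set of infinite paths.

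A *space* is the product of a computable sequence of nonempty finite alphabets, with the uniform product measure $\mathbb P$. A *test* is a uniformly effectively open sequence $(U_n)$ whose measures are bounded by a computable sequence tending to 0. A point is (Martin-Löf) *random* if it lies outside $\bigcap_nU_n$ for every test.

**Random closed sets [2].** Let $T$ be a nonempty binary tree without dead ends. The *pattern* of $\sigma\in T$ is the pair of bits recording whether $\sigma0\in T$ and whether $\sigma1\in T$. The three possible patterns $10,01,11$ are usually written $0,1,2$. The *code* of $T$ is the sequence of the patterns of its nodes, in order. The set $[T]$ is a *random closed set* if this code is random.

**Random continuous functions [3].** A *labelling* $\ell$ gives each non-root node a label in $\{0,1,2\}$. For $x\in2^\omega$, the value $F_\ell(x)$ is obtained by deleting the 2s from
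$$\ell(x{\restriction}1),\ \ell(x{\restriction}2),\ \ell(x{\restriction}3),\ \dots$$
It is undefined if only finitely many symbols remain. A function is a *random continuous function* if it equals $F_\ell$ for some random $\ell$. The *zero set* of $F$ is $Z(F)=\{x:F(x)=0^\omega\}$.

Our main purpose is a simpler proof of the following theorem, the first main result of [7].

> **Theorem 1** (Culver–Porter [7, Theorem 4.4]).
>
> (i) If $F$ is a random continuous function and $Z(F)\ne\emptyset$, then $Z(F)$ is a random closed set.
>
> (ii) Every random closed set equals $Z(F)$ for some random continuous function $F$.

Culver and Porter also assert that $0<\lambda(\operatorname{ran}F)<1$ for every random $F$, where $\lambda$ is the uniform measure on $2^\omega$. That statement cannot be proved as it stands. We strengthen its first half and refute its second half.

> **Theorem 2.**
>
> (a) The range of every random continuous function has nonempty interior, and hence positive measure.
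>
> (b) $F_\ell$ is surjective with positive probability. In particular, some random continuous functions have range of measure 1.

### Previous proofs

Part (i) of Theorem 1 is due to Barmpalias, Brodhead, Cenzer, Remmel and Weber [3], who conjectured part (ii). Culver and Porter deduce both parts from a theorem of Diamondstone and Kjos-Hanssen [9]: the random closed sets are the path sets of infinite random Galton–Watson trees with survival parameter $2/3$.

That theorem contains the main difficulty, which is that deleting the dead branches of a tree is not a computable operation. In [9], one direction is proved by overlaying two random objects, checking the resulting conditional distributions, and applying van Lambalgen's theorem. The other direction is a separate approximation argument with several auxiliary tests.

The simplest earlier proof that I know replaces [9] by an argument of Bienvenu, Hoyrup and Shen [5], which Case and Porter present and generalize in [6, §3]. It has four steps:

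1. Determine the survival probability from a nonlinear recursion.
2. Compute the law of the pruned tree, conditioned on survival.
3. Use effective convergence of the recursion to show that pruning is layerwise computable.
4. Apply the extension of the image-randomness theorem to layerwise computable maps.

### What is new

Our proof of Theorem 1 needs none of these four steps. A single table turns independent dice into a labelling together with the already pruned tree of its zeros. Both outputs are *total* computable functions of the dice, and both are uniformly distributed by inspection of the table. The two directions then follow from the same elementary lemma. The only result of randomness theory used without proof is the existence of a universal test.

Generating the surviving branches first is a classical idea for branching processes [1, Chapter I], and [9] uses it for one direction. Comparing two random objects through a common random source is also a known device; see the introduction of [5]. The new ingredient is the table, which removes the distributional calculations and makes a separate converse argument unnecessary.

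To my knowledge, Theorem 2 is new, apart from the positive-measure conclusion stated in [7, Theorem 6.3].

## 2. Two standard lemmas

The first lemma is the simplest case of randomness preservation and "no randomness ex nihilo" (see [5, 7]).

**Lemma 3.** *A total computable measure-preserving map $f:X\to Y$ between spaces maps the random points of $X$ onto the random points of $Y$.*

*Proof.* The preimage of a test is a test, so random points have random images.

For the converse, the universal test [11] expresses the set of random points of $X$ as $\bigcup_nK_n$, where the $K_n$ are uniformly effectively closed and $\mathbb P(K_n)\ge1-2^{-n}$. The compact sets $f(K_n)$ are also uniformly effectively closed. Indeed, a cylinder misses $f(K_n)$ exactly when its clopen preimage is covered by finitely many of the cylinders enumerated into $X\setminus K_n$. Since $\mathbb P(f(K_n))\ge\mathbb P(K_n)$, the sets $Y\setminus f(K_n)$ form a test. So every random point of $Y$ lies in some $f(K_n)$. ∎

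**Lemma 4.** *Let $B$ consist of one third of the letters of a finite alphabet. In a random assignment of letters to the non-root nodes, no infinite path has all but finitely many of its letters in $B$.*

*Proof.* Fix a node $\sigma$. Let $U_n$ be the clopen event that, on at least one of the $2^n$ paths continuing $\sigma$ for $n$ steps, all $n$ new letters lie in $B$. Then $\mathbb P(U_n)\le(2/3)^n$, so $(U_n)$ is a test. A random assignment passes this test for every $\sigma$. ∎

Taking $B=\{2\}$ shows that $F_\ell$ is total whenever $\ell$ is random.

## 3. Proof of Theorem 1

A point $z$ of the space $\Omega$ consists of a pair of bits at the root and a die value in $\{1,\dots,6\}$ at every other node. Let $\Omega^+$ be the clopen subset on which the root pair is not $00$. It is itself a space. Its measure is a constant multiple of the measure inherited from $\Omega$, so a point of $\Omega^+$ is random in $\Omega^+$ if and only if it is random in $\Omega$.

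Given $z$, each node sends a pair of bits to its children: the first bit to the left child and the second to the right child. The root sends its given pair. Every other node looks up its **(label, pair to send)** in the following table.

| bit received | die 1 | die 2 | die 3 | die 4 | die 5 | die 6 |
|:-:|:-:|:-:|:-:|:-:|:-:|:-:|
| **1** | (0, 10) | (0, 01) | (0, 11) | (2, 10) | (2, 01) | (2, 11) |
| **0** | (1, 10) | (1, 01) | (1, 11) | (1, 00) | (0, 00) | (2, 00) |

Let $L(z)$ be the resulting labelling. Let $T(z)$ be the tree of nodes all of whose nonempty prefixes receive 1.

If $z\notin\Omega^+$, then $[T(z)]=\emptyset$. If $z\in\Omega^+$, then $T(z)$ has no dead ends, because $00$ does not occur in the top row. In this case let $C(z)$ be the code of $T(z)$. It lists the pairs sent by the nodes of $T(z)$. The maps $L$ on $\Omega$ and $C$ on $\Omega^+$ are total and computable.

**Claim 1.** *$L$ preserves measure.*

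The table lists each of the $3\cdot4$ combinations of a label and a pair exactly once. It therefore turns a fair bit and an independent die into a uniform label and two fair bits, all independent. The dice at each level are independent of everything produced at earlier levels. By induction on $n$, the labels at levels $\le n$ and the bits received at level $n+1$ are jointly independent and uniform.

**Claim 2.** *$C$ preserves measure.*

The first symbol of $C(z)$ is the root pair, which is uniform on $\{10,01,11\}$. Prescribe the first $i\ge1$ symbols. This determines the first $i+1$ nodes of $T(z)$, and it constrains $z$ only at the first $i$ of them. So the die at the next node is still uniform. That node uses the top row, in which each of $10,01,11$ occurs twice. Hence the next symbol is uniform.

**Claim 3.** *If $z$ is random, then $Z(F_{L(z)})=[T(z)]$.*

Let $x\in[T(z)]$. Every non-root node along $x$ uses the top row, so its label is 0 or 2. The labelling $L(z)$ is random by Claim 1 and Lemma 3, so $F_{L(z)}$ is total. Thus $F_{L(z)}(x)=0^\omega$.

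Conversely, suppose that $F_{L(z)}(x)=0^\omega$, so that no label along $x$ is 1. By the bottom row, a node that receives 0 and is not labelled 1 has die 5 or 6 and sends $00$. So if some node along $x$ received 0, then every later node along $x$ would receive 0 and have die 5 or 6. This contradicts Lemma 4, applied to the dice with $B=\{5,6\}$. Thus $x\in[T(z)]$.

**Conclusion.** By Lemma 3 and Claim 1, the random labellings are exactly the $L(z)$ with $z\in\Omega$ random. By Claim 3, the nonempty zero sets of random continuous functions are therefore exactly the sets
$$[T(z)],\qquad z\in\Omega^+\text{ random}.$$
By Lemma 3 and Claim 2, the codes $C(z)$ of these trees are exactly the random codes. So these sets are exactly the random closed sets. ∎

## 4. Proof of Theorem 2

This section is independent of Section 3. The question is one of "percolation of words" in the sense of Benjamini and Kesten [4]. We combine exponential growth with a union bound over all words, a method familiar from work on random Cantor sets such as [8].

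We use Hoeffding's inequality [10] in the following form. If $S$ is a sum of $m$ independent variables with values in $[0,4]$, each of mean $\mu$, then
$$\mathbb P\big(S\le m(\mu-t)\big)\le e^{-mt^2/8}\qquad(t>0).$$

For a node $\sigma$, let $F_\ell^\sigma$ be the function coded by the labelling $\tau\mapsto\ell(\sigma\tau)$. Let $u_\sigma$ be the string of labels along $\sigma$ with the 2s deleted. Then
$$F_\ell(\sigma x)=u_\sigma\,F^\sigma_\ell(x).\tag{1}$$

**Lemma 5.** *There is a test $(U_d)$ such that $U_d$ depends only on the labels at levels greater than $d$, and every random $\ell\notin U_d$ satisfies*
$$\bigcup_{|\sigma|=d}\operatorname{ran}F^\sigma_\ell=2^\omega.\tag{2}$$

*Proof.* Fix $d$. For each binary word $w$ we define a finite set $A_w$ of pairwise incomparable nodes. Let $A_\epsilon$ consist of the $2^d$ nodes at level $d$. For a bit $b$, let $A_{wb}$ consist of

- the children of members of $A_w$ that are labelled $b$, and
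- the grandchildren of members of $A_w$ that are labelled $b$ and whose parent is labelled 2.

Along any node of $A_w$, the labels after level $d$ spell $w$ once the 2s are deleted.

Let $U_d$ be the event that some $A_w$ is empty. It is effectively open, uniformly in $d$, and it depends only on labels after level $d$. If $\ell\notin U_d$ is random, then every $F^\sigma_\ell$ is total and continuous. The union in (2) is then closed and meets every cylinder, so (2) holds.

It remains to bound $\mathbb P(U_d)$. For a fixed $w$, construct $A_w$ by following the prefixes of $w$, reading a grandchild's label only if its parent is labelled 2. This never reads the label of a proper extension of a member of $A_w$. So, conditionally on $A_w$, the number $|A_{wb}|$ is a sum of $|A_w|$ independent variables in $[0,4]$, each of mean
$$\frac23+\frac49=\frac{10}9.$$
Put $r=11/10$ and $c=(10/9-r)^2/8>0$. Hoeffding's inequality gives
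$$\mathbb P\big(\,|A_{wb}|<r|A_w|\ \big|\ A_w\big)\le e^{-c|A_w|}.$$

On $U_d$, some word $v$ violates the inequality $|A_v|\ge2^dr^{|v|}$. A shortest such word has the form $wb$, where $|A_w|\ge2^dr^{|w|}$ and $|A_{wb}|<r|A_w|$. Summing over all $wb$, and using $e^{-s}\le8!/s^8$ for $s>0$, we get
$$\mathbb P(U_d)\ \le\ \sum_{n\ge0}2^{n+1}e^{-c2^dr^n}\ \le\ 2^{-8d}\cdot\frac{2\cdot8!}{c^8}\sum_{n\ge0}\Big(\frac2{r^8}\Big)^n.$$
The last series converges because $r^8>2$. Hence $(U_d)$ is a test. ∎

*Proof of (a).* A random $\ell$ lies outside some $U_d$. By (2), finitely many closed sets $\operatorname{ran}F^\sigma_\ell$ cover $2^\omega$, so one of them contains a cylinder. By (1), so does $\operatorname{ran}F_\ell$. ∎

*Proof of (b).* Choose $d$ with $\mathbb P(U_d)<1$. The event that all labels at levels $1,\dots,d$ equal 2 has positive probability and is independent of $U_d$. Almost every labelling is random. So with positive probability this event occurs, $\ell\notin U_d$, and $\ell$ is random. In that case $u_\sigma=\epsilon$ for every $\sigma$ at level $d$, and (1) and (2) give $\operatorname{ran}F_\ell=2^\omega$. ∎

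**Remark.** Part (b) contradicts Theorem 6.7 and Corollary 6.12 of [7]. The error is in the last step of the proof of that theorem. For each word $w$, the authors compute the probability that the range meets both cylinders $[w0]$ and $[w1]$, given that it meets $[w]$. They then multiply these numbers over all $|w|<n$ to obtain the probability that the range meets every cylinder of level $n$. This treats the branchings of the range at different words as independent, which they are not. Their product tends to 0, whereas by (b) the true probability stays bounded away from 0.
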